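\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent{\sl Proof}: }{\hfill$\Box$\par\medskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\osp}{\mathfrak{osp}(1|2)}
\newcommand{\Sl}{\mathfrak{sl}(2)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf The Fuzzy Supersphere by Elementary Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the theorem of Grosse and Reiter that the body map
identifies the cohomology of the fuzzy supersphere with that of the fuzzy sphere.
The unbounded complex of superforms is reduced to a complex on three diagonals of a
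matrix, and one rank count treats sphere and supersphere together. This replaces the
decomposition into irreducible modules, the Casimir vanishing theorem and the
Fuks--Leites computation. Independently, we derive the graded-commutative limit of the
fuzzy supersphere by reordering monomials.
\end{abstract}

\section{Introduction}

Noncommutative geometry studies a space through an algebra which takes the place of its
functions. The fuzzy sphere \cite{Madore} is one of the most concrete examples. The
spherical harmonics of spin at most $q$ are identified with matrices of size $q+1$, and
the matrix product approaches the pointwise product as $q$ grows. The supersymmetric
counterpart, with $\osp$ in the role of $\Sl$, goes back to Grosse, Klim\v{c}\'{\i}k and
Pre\v{s}najder \cite{GKP}.

Grosse and Reiter \cite{GR} gave a precise form to the graded-commutative limit of this
fuzzy supersphere, and equipped it with a differential calculus and a body map to the
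fuzzy sphere. Their work culminates in a fuzzy version of a theorem of Kostant
\cite{Kostant}: the body map induces an isomorphism in cohomology, and both cohomologies
are $\CC$ in degrees $0$ and $3$ and vanish otherwise \cite[Proposition 8]{GR}. The proof
has three ingredients. The matrix algebras are decomposed into irreducible modules, a
vanishing theorem for Casimir operators \cite[Proposition 2.2]{SZ} removes the nontrivial
summands, and the cohomology of $\osp$ with trivial coefficients is quoted from Fuks and
Leites \cite{FL}. The same scheme serves for graded matrix algebras in \cite{GR2}, and we
know of no other proof. Explicit calculations exist for trivial coefficients \cite{CCGN}
and for modules on which an odd root vector acts surjectively \cite{ABD,BJ}, but the
latter condition excludes matrix algebras.

Our purpose is a proof that needs none of the three ingredients. A superform can be
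replaced by its values on three generators, which obey the relations of $\Sl$ with one
sign changed. After that only the main diagonal of a matrix and its two neighbours
matter, and the cohomology follows from two properties of a shift matrix. From the
cohomology theory of Lie superalgebras we take just the definition of the complex and its
formal rules of calculation. The argument applies to every $\Sl$-equivariant linear map
that preserves the identity.

The first step adapts an idea of Coulembier \cite{Coulembier}. In the homology of the
nilradical of a Borel subalgebra of $\mathfrak{osp}(1|2n)$ he cancels the squares of the
odd root vectors against the long root vectors, and then appeals to Kostant's Laplacian.
We carry out this cancellation on all of $\osp$. The parallel between $\osp$ and $\Sl$
which makes it useful is well known \cite{RS,BR}.

We also reprove the other principal result of \cite{GR}, the graded-commutative limit
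\cite[Proposition 3]{GR}. It is obtained there from indefinite scalar products and the
Wigner--Eckart theorem for $\osp$, and a related limit is derived from coherent states in
\cite{BKR}. We use instead the reordering argument familiar from the fuzzy sphere
\cite{Madore}. The highest weight vectors and the dimension count in this part are those
of \cite{GR}, and we verify them again. For the underlying structure of the enveloping
algebra see also \cite{Pinczon}.

Section 2 introduces the matrix algebras and Section 3 establishes the limit. In Section
4 we define the body map and reduce the complex of superforms, and in Section 5 we prove
the cohomology theorem. The proofs in Sections 4 and 5 do not depend on Section 3.

All vector spaces are complex, and $q\geq1$ is an integer. The parity of a homogeneous
element $a$ is written $\bar a$, and brackets are graded, so that
$[a,b]=ab-(-1)^{\bar a\bar b}ba$ in an associative algebra. An element of a Lie
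superalgebra and the matrix representing it carry the same name.

\section{The orthosymplectic Lie superalgebra and its matrix algebras}

We describe the irreducible modules of $\osp$ in a basis in which one generator is a
shift, and use them to define the truncated superspheres.

The Lie superalgebra $\g=\osp$ has even basis elements $h,e,f$, which span $\Sl$, and odd
basis elements $x,y$. The brackets are
\begin{equation}\label{rel}
\begin{gathered}
{}[h,x]=x,\quad [h,y]=-y,\quad [x,y]=h,\quad [x,x]=2e,\quad [y,y]=2f,\\
[h,e]=2e,\quad [h,f]=-2f,\quad [f,e]=h,\\
[e,y]=-x,\quad [f,x]=y,\quad [e,x]=[f,y]=0 .
\end{gathered}
\end{equation}
In terms of the basis $J_1,\dots,J_5$ of \cite{GR}, with $J_\pm=J_1\pm iJ_2$, we have
\[
h=2J_3,\qquad e=J_+,\qquad f=-J_-,\qquad x=2J_4,\qquad y=-2J_5 .
\]
A nonzero homogeneous vector $v$ with $xv=0$ and $hv=kv$ is called a highest weight
vector of weight $k$. The following fact is standard.

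\begin{lemma}\label{hw}
Let $v$ be a highest weight vector of integer weight $k\geq0$ in a finite-dimensional
$\g$-module. Then the vectors $v_i=y^iv$, $0\leq i\leq 2k$, form a basis of an
irreducible submodule, $yv_{2k}=0$, and
\begin{equation}\label{act}
hv_i=(k-i)v_i,\qquad xv_i=\gamma_iv_{i-1},\qquad
\gamma_{2r}=-r,\quad \gamma_{2r+1}=k-r .
\end{equation}
\end{lemma}
\begin{proof}
The relations $hy=y(h-1)$ and $xy=h-yx$ give (\ref{act}) for all $i\geq0$ by induction.
The weights $k-i$ are distinct, so there is a first $n$ with $v_n=0$. Then $\gamma_n=0$,
which forces $n=2k+1$. The span of the $v_i$ is a submodule because $x$ and $y$ generate
$\g$. It is irreducible because $\gamma_1,\dots,\gamma_{2k}$ are nonzero.
\end{proof}

The \emph{truncated supersphere} $\cA_q$ is the algebra of all endomorphisms of the
module (\ref{act}) with $k=q$. It consists of the matrices of size $2q+1$, and the matrix
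unit $E_{ij}$ has the parity of $i-j$. The \emph{truncated sphere} $\cB_q$ is the
ungraded algebra of all endomorphisms of the irreducible $\Sl$-module of dimension $q+1$.
Brackets with the representing matrices make $\cA_q$ a $\g$-module and $\cB_q$ an
$\Sl$-module.

\section{Superspherical harmonics and the graded-commutative limit}

We construct the harmonics once, in an algebra that maps both to the functions on the
supersphere and to every $\cA_q$. Their structure constants are then polynomials in a
parameter $\hbar$, and the limit amounts to putting $\hbar=0$.

Write $[J_A,J_B]=\sum_Cc_{AB}^CJ_C$. Let $U$ be the algebra with even generators
$X_1,X_2,X_3$, odd generators $X_4,X_5$ and a central even generator $\hbar$, subject to
\[
[X_A,X_B]=\hbar\sum_Cc_{AB}^CX_C .
\]
We give all six generators degree one. By the Jacobi identity, $\g$ acts on $U$ through
degree-preserving graded derivations with $J_A\cdot X_B=\sum_Cc_{AB}^CX_C$ and
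$J_A\cdot\hbar=0$. The quotient $U/\hbar U$ is the algebra of polynomials in three even
and two odd coordinates, with its usual $\g$-action. Put $X_\pm=X_1\pm iX_2$ and
\[
R=X_3^2+\tfrac12(X_+X_-+X_-X_+)+X_4X_5-X_5X_4,\qquad
W=(X_3-\tfrac34\hbar)X_4+X_+X_5 .
\]
The odd derivation $x$ sends $X_+,X_4,X_3,X_5,X_-$ to $0,X_+,-X_4,-X_3,-2X_5$. Hence
$x\cdot R=0$, and $R$ is invariant by Lemma \ref{hw} with $k=0$. Moreover
\[
x\cdot W=-X_4^2+[X_3,X_+]-\tfrac34\hbar X_+=(-\tfrac14+1-\tfrac34)\hbar X_+=0 .
\]
So the elements $Z_{2r}=X_+^r$ and $Z_{2r+1}=X_+^rW$, $r\geq0$, are annihilated by $x$,
and $Z_k$ has weight $k$. We set $Z_{k,i}=y^i\cdot Z_k$ for $0\leq i\leq2k$.

\begin{lemma}\label{span}
The elements $\hbar^tR^sZ_{k,i}$ with $s,t\geq 0$ span $U$.
\end{lemma}
\begin{proof}
By induction on the degree it suffices to show that the $R^sZ_{k,i}$ span $U/\hbar U$.
The part of degree $m$ of this algebra has dimension
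$\binom{m+2}2+2\binom{m+1}2+\binom m2=2m^2+2m+1$. The polynomials $R^sZ_k$ of degree $m$
are highest weight vectors, and their weights are the nonnegative terms of the sequences
$2m,2m-4,\dots$ and $2m-3,2m-7,\dots$. These weights are distinct, so the irreducible
submodules of Lemma \ref{hw} form a direct sum. Its dimension is $1$ for $m=0$ and $5$
for $m=1$, and it increases by $(4m+1)+(4m-5)$ in passing from $m-2$ to $m$. The same is
true of $2m^2+2m+1$.
\end{proof}

Fix $\rho>0$ and let $\cP$ be the algebra of polynomial functions on the supersphere
$X_1^2+X_2^2+X_3^2+2X_4X_5=\rho^2$. Putting $\hbar=0$ and restricting to the supersphere
defines a $\g$-equivariant algebra homomorphism $\pi_\infty$ of $U$ onto $\cP$. We also
have the equivariant algebra homomorphisms
\[
\pi_q:U\longrightarrow\cA_q,\qquad
\hbar\mapsto\hbar_q=\frac{2\rho}{\sqrt{q(q+1)}},\qquad X_A\mapsto\hbar_qJ_A .
\]
All these maps send $R$ to $\rho^2$. Indeed, $\pi_q(R)$ commutes with $y$ and multiplies
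$v_0$ by $\hbar_q^2\bigl(\frac q2(\frac q2+1)-\frac q4\bigr)=\rho^2$.

The function $\pi_\infty(Z_k)$ is nonzero at the point $(\rho,0,0,0,\theta)$, for any odd
Grassmann number $\theta\neq0$. By Lemmas \ref{hw} and \ref{span} the
\emph{superspherical harmonics} $Y_{k,i}=\pi_\infty(Z_{k,i})$ therefore form a basis of
$\cP$. The matrix $\pi_q(Z_k)$ is a nonzero multiple of $x^k$ for even $k$, and of
$x^k(h-\frac12-2xy)$ for odd $k$. By (\ref{act}) the last factor is diagonal with entries
in $\mathbb Z+\frac12$, and $x^k\neq0$ for $k\leq2q$. Hence the $\pi_q(Z_{k,i})$ with
$k\leq2q$ are linearly independent. There are $(2q+1)^2$ of them, so they form a basis of
$\cA_q$.

Let $\cH_q$ be the span of the $Y_{k,i}$ with $k\leq2q$. For any nonzero constants
$\kappa_k(q)$, Lemma \ref{hw} now shows that
\[
\psi_q:\cH_q\longrightarrow\cA_q,\qquad Y_{k,i}\mapsto\kappa_k(q)\,\pi_q(Z_{k,i}),
\]
is an even isomorphism of $\g$-modules. The \emph{fuzzy supersphere} is the sequence of
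the $\cA_q$ with these identifications. The normalization of \cite{GR} is
\[
\kappa_{2r}(q)=\sqrt{q^r(q+1)^r\,\frac{(q-r)!}{(q+r)!}},\qquad
\kappa_{2r+1}(q)=\frac{\sqrt{q(q+1)}}{q+\frac12}\,\kappa_{2r+2}(q).
\]
We need only that $\kappa_0(q)=1$ and that $\kappa_k(q)=1+O(1/q)$ for each fixed $k$.

\begin{proposition}\label{limit}
Let $F,G\in\cP$. For large $q$ the products
$(FG)_q=\psi_q^{-1}\bigl(\psi_q(F)\psi_q(G)\bigr)$ lie in a fixed finite-dimensional
subspace of $\cP$, and $(FG)_q=FG+O(1/q)$. In particular $(FG)_q\to FG$ with respect to
every seminorm, hence in the Fr\'echet topology of the functions on the supersphere.
\end{proposition}
\begin{proof}
Let Greek letters stand for pairs $(k,i)$, and put $\kappa_{(k,i)}=\kappa_k(q)$. By
bilinearity we may take $F=Y_\mu$ and $G=Y_\nu$. Lemma \ref{span} gives a finite
expansion $Z_\mu Z_\nu=\sum_\sigma p_\sigma(\hbar,R)Z_\sigma$ with polynomials $p_\sigma$.
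Applying $\pi_\infty$ and $\pi_q$ we get, for large $q$,
\[
FG=\sum_\sigma p_\sigma(0,\rho^2)\,Y_\sigma,\qquad
(FG)_q=\sum_\sigma\frac{\kappa_\mu\kappa_\nu}{\kappa_\sigma}\,
p_\sigma(\hbar_q,\rho^2)\,Y_\sigma .
\]
Corresponding coefficients differ by $O(1/q)$.
\end{proof}

\section{The body map and the complex of superforms}

We recall the two differential calculi and the map between them. Then we discard all but
eight components of a superform without changing the cohomology.

Let $\fl$ be a finite-dimensional Lie superalgebra and $M$ a graded $\fl$-module. A
$p$-form is a graded-alternating $p$-linear map $\fl^p\to M$. The forms constitute a
complex $\Omega(\fl;M)$ with differential
\begin{equation}\label{d}
\begin{split}
d\omega(D_0,\dots,D_p)={}&\sum_r(-1)^{r+\bar D_r(\bar\omega+\bar D_0+\dots+\bar D_{r-1})}
D_r\cdot\omega(\dots,\widehat{D_r},\dots)\\
&+\sum_{r<s}(-1)^{s+\bar D_s(\bar D_{r+1}+\dots+\bar D_{s-1})}
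\omega(\dots,D_{r-1},[D_r,D_s],\dots,\widehat{D_s},\dots),
\end{split}
\end{equation}
where a hat marks an omitted argument. Let $L_D$ be the natural action of $D\in\fl$ on
forms, which commutes with $d$, and let $\imath_D$ insert $D$ as first argument. We use
Cartan's formula and the Leibniz rule \cite[Section II]{SZ},
\begin{equation}\label{rules}
\imath_Dd\omega+d\imath_D\omega=(-1)^{\bar D\bar\omega}L_D\omega,\qquad
d(\lambda\omega)=(d\lambda)\omega-\lambda\,d\omega .
\end{equation}
Here $\lambda$ is a scalar $1$-form and juxtaposition denotes the wedge product.

The complexes of the truncated supersphere and sphere are $\Omega(\g;\cA_q)$ and
$\Omega(\Sl;\cB_q)$. (In \cite{GR} the simple algebras $\g$ and $\Sl$ appear through
their isomorphic images in the derivations of $\cA_q$ and $\cB_q$.) We write $H(\cA_q)$
and $H(\cB_q)$ for the cohomologies.

The body map of \cite{GR} is defined as follows. The fuzzy sphere comes with an
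isomorphism of $\Sl$-modules $\hat\psi_q:\cC_q\to\cB_q$ with $\hat\psi_q(1)=1$, where
$\cC_q$ is spanned by the spherical harmonics of spin at most $q$. Setting the odd
coordinates to zero is an $\Sl$-equivariant map $\beta_\infty$ from $\cP$ to the
polynomial functions on the sphere. It sends $\cH_q$ into $\cC_q$, since $J_3$ has no
eigenvalue above $q$ on $\cH_q$. The \emph{body map} is
$\beta=\hat\psi_q\circ\beta_\infty\circ\psi_q^{-1}$. It satisfies
\begin{equation}\label{body}
\beta(1)=1,\qquad \beta([D,a])=[D,\beta(a)]\quad\text{for }D\in\Sl,\ a\in\cA_q .
\end{equation}
From here on $\beta:\cA_q\to\cB_q$ may be any linear map with these two properties. We
extend it to forms by
\[
(\beta\omega)(D_1,\dots,D_p)=\beta\bigl(\omega(D_1,\dots,D_p)\bigr),\qquad
D_1,\dots,D_p\in\Sl .
\]
By (\ref{d}) and (\ref{body}) this is a cochain map, so it induces
$H(\beta):H(\cA_q)\to H(\cB_q)$.

Let $\lambda_h,\lambda_e,\lambda_f,\lambda_x,\lambda_y$ be the scalar $1$-forms dual to
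our basis of $\g$. The first three have square zero and anticommute with all five, while
$\lambda_x$ and $\lambda_y$ are commuting polynomial variables. Every element of
$\Omega(\g;M)$ is in a unique way a polynomial in these forms with coefficients in $M$.
The coefficient of a monomial is a nonzero multiple of the value of the form on the
corresponding tuple of basis elements.

\begin{lemma}\label{reduce}
Let $M$ be any graded $\g$-module, and let $N\subset\Omega=\Omega(\g;M)$ consist of the
forms that vanish on all eight subtuples of $(x,y,h)$, the empty one included. Then $N$
is a subcomplex, and $\Omega\to\Omega/N$ induces an isomorphism in cohomology.
\end{lemma}
\begin{proof}
If $d$ is injective on a graded subspace $Q$ of a complex, then $Q+dQ$ is an acyclic
subcomplex: if $a+db$ is closed, with $a,b\in Q$, then $da=0$ and so $a=0$. Dividing by
$Q+dQ$ therefore preserves the cohomology. We do this twice.

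From (\ref{rel}) and (\ref{d}) we read off
\[
d\lambda_e=\lambda_x^2+2\lambda_e\lambda_h,\qquad
d\lambda_f=\lambda_y^2-2\lambda_f\lambda_h .
\]
Take $Q=\lambda_e\Omega$. Its elements are the $\lambda_e\omega$ with $\omega$ free of
$\lambda_e$, and the Leibniz rule gives
\[
d(\lambda_e\omega)\equiv\lambda_x^2\,\omega\pmod{\lambda_e\Omega}.
\]
Multiplication by $\lambda_x^2$ is injective. Hence $d$ is injective on $Q$, and
$Q+dQ=\lambda_e\Omega+\lambda_x^2\Omega$. The quotient $\Omega'$ arises from $\Omega$ by
imposing $\lambda_e=\lambda_x^2=0$. In it $\lambda_y$ is still a polynomial variable, so
the same argument applies to $\lambda_f\Omega'$ and imposes $\lambda_f=\lambda_y^2=0$.
The surviving monomials are the eight divisors of $\lambda_x\lambda_y\lambda_h$. Thus the
second quotient is $\Omega/N$.
\end{proof}

\section{Calculation of the cohomology}

After Lemma \ref{reduce} the two complexes have the same shape, and we treat them
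together. The notation for the two cases is
\[
\begin{array}{l|ccccc}
 & \fl & M & (\xi,\eta,\zeta) & \epsilon & n\\ \hline
\text{supersphere} & \g & \cA_q & (x,\,y,\,h) & -1 & 2q+1\\
\text{sphere} & \Sl & \cB_q & (e,\,-f/2,\,h/2) & +1 & q+1
\end{array}
\]
In both cases $\epsilon=(-1)^{\bar\xi}=(-1)^{\bar\eta}$ and
\[
[\zeta,\xi]=\xi,\qquad[\zeta,\eta]=-\eta,\qquad[\xi,\eta]=\zeta .
\]
We regard $M$ as the algebra of $n\times n$ matrices in the basis $v_i=\eta^iv_0$,
$0\leq i<n$, where $v_0$ is a highest weight vector. Then $\eta=\sum_iE_{i+1,i}$ is a
shift, and $[\zeta,E_{ij}]=(j-i)E_{ij}$. So the eigenspace $M_m$ of $\zeta$ with
eigenvalue $m$ is the $m$-th diagonal. The functional
\[
\tau(a)=\sum_{i=0}^{n-1}\epsilon^ia_{ii}
\]
is the trace or, up to sign, the supertrace. It vanishes on all brackets, and
$\tau(1)\neq0$ because $n$ is odd when $\epsilon=-1$.

\begin{lemma}\label{ranks}
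In both cases $H^0(M)=\CC\,1$, the map $[\omega]\mapsto\tau(\omega(\xi,\eta,\zeta))$ is
an isomorphism $H^3(M)\to\CC$, and $H^p(M)=0$ for all other $p$. All classes are even.
\end{lemma}
\begin{proof}
The complex $\Omega(\fl;M)$, and $N$ in the first case, are direct sums of eigenspaces of
$L_\zeta$. Since $L_\zeta=\imath_\zeta d+d\imath_\zeta$, only the eigenvalue zero
contributes to the cohomology. A form with $L_\zeta\omega=0$ takes arguments whose
$\zeta$-eigenvalues add up to $m$ into $M_m$. In particular it is even. By Lemma
\ref{reduce}, or trivially for $\Sl$, we need to keep only its values on the subtuples of
$(\xi,\eta,\zeta)$.

Put $T=M_1\oplus M_{-1}$ and define
\[
\nabla:M_0\to T,\quad \nabla a=([\xi,a],[\eta,a]),\qquad\quad
\delta:T\to M_0,\quad \delta(u,w)=[\xi,w]-\epsilon[\eta,u].
\]
We record a $1$-form by $t=(\omega(\xi),\omega(\eta))$ and $a=\omega(\zeta)$, a $2$-form
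by $a=\omega(\xi,\eta)$ and $t=(\omega(\xi,\zeta),\omega(\eta,\zeta))$, and a $3$-form by
$\omega(\xi,\eta,\zeta)$. In (\ref{d}) the term in which $\zeta$ acts on a value cancels
the terms containing $[\xi,\zeta]$ or $[\eta,\zeta]$, because $L_\zeta\omega=0$. As
$\omega(\zeta,\zeta)=0$, what remains is the complex
\begin{equation}\label{small}
M_0\xrightarrow{\ a\,\mapsto\,(\nabla a,\,0)\ }T\oplus M_0
\xrightarrow{\ (t,a)\,\mapsto\,(\delta t-a,\,\nabla a)\ }M_0\oplus T
\xrightarrow{\ (a,t)\,\mapsto\,\delta t\ }M_0 .
\end{equation}

A diagonal matrix that commutes with the shift $\eta$ is scalar. The image of $\delta$
lies in the hyperplane $\tau=0$ of $M_0$, and it contains the $n-1$ independent matrices
$\delta(E_{i-1,i},0)=E_{i-1,i-1}-\epsilon E_{ii}$. Hence
\[
\ker\nabla=\CC\,1,\qquad \operatorname{im}\delta=\{a\in M_0\mid\tau(a)=0\},
\]
and the outer maps of (\ref{small}) both have rank $n-1$. If $(t,a)$ is in the kernel of
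the middle map, then $a$ is scalar and $\tau(a)=\tau(\delta t)=0$, so $a=0$. This kernel
is therefore $\ker\delta$, of dimension $(2n-2)-(n-1)=n-1$.

The four spaces in (\ref{small}) thus have dimensions $n,\,3n-2,\,3n-2,\,n$, and the
three maps have ranks $n-1,\,2n-1,\,n-1$. The cohomology has dimensions $1,0,0,1$, and
$\tau$ identifies $H^3=M_0/\operatorname{im}\delta$ with $\CC$.
\end{proof}

To prove the theorem of Grosse and Reiter it remains to find one closed $3$-superform
whose body is not exact. Cartan's classical $3$-cocycle will do.

\begin{proposition}\label{main}
For every $q\geq1$ and every linear map $\beta:\cA_q\to\cB_q$ satisfying
{\rm(\ref{body})}, in particular for the body map, $H(\beta)$ is an isomorphism of
bigraded vector spaces, and
\[
H^p(\cA_q)\cong H^p(\cB_q)\cong
\begin{cases}\CC,& p=0,3,\\ 0,&\text{otherwise.}\end{cases}
\]
\end{proposition}
\begin{proof}
Lemma \ref{ranks} gives the dimensions and parities, and $\beta(1)=1$ settles degree $0$.
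In degree $3$ it suffices to show that $H(\beta)$ is nonzero. Taking products and $\tau$
in $\cA_q$, set
\[
\chi(D_1,D_2,D_3)=\tau\bigl(D_1[D_2,D_3]\bigr)\,1,\qquad D_1,D_2,D_3\in\g .
\]
Because $\tau$ vanishes on brackets, $\chi$ is graded-alternating and $L_D\chi=0$ for all
$D\in\g$. By (\ref{d}), $\imath_D\chi$ is the differential of the $1$-form
$D'\mapsto-\tau(DD')\,1$. Cartan's formula (\ref{rules}) then gives $\imath_Dd\chi=0$ for
all $D$, so $\chi$ is closed. Finally,
\[
(\beta\chi)(h,f,e)=\tau(h^2)\,1=\sum_{i=0}^{2q}(-1)^i(q-i)^2\cdot1=q(q+1)\,1 .
\]
The value of $\beta\chi$ on any basis of $\Sl$ is therefore a nonzero scalar matrix and
has nonzero trace. By Lemma \ref{ranks}, $[\beta\chi]\neq0$ in $H^3(\cB_q)$.
\end{proof}

\section{Concluding remarks}

The fuzzy supersphere and its body have the same cohomology because both reduce to the
complex (\ref{small}), whose ranks depend on the size of the matrices but not on the sign
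$\epsilon$. The same ranks show that the shorter complex
$M_0\xrightarrow{\nabla}T\xrightarrow{\delta}M_0$ has cohomology of dimensions $1,0,1$,
which is that of the two-dimensional sphere. The shift of the top class to degree $3$,
noted in \cite{GR}, is thus caused by the components of a form in the direction $\zeta$.

\begin{thebibliography}{99}

\bibitem{ABD} D.~Arnal, M.~Ben Ammar and B.~Dali,
\emph{The spaces $H^n(\osp,M)$ for some weight modules $M$}, arXiv:0907.0224.

\bibitem{BKR} A.~P.~Balachandran, S.~K\"urk\c{c}\"uo\u{g}lu and E.~Rojas,
\emph{The star product on the fuzzy supersphere}, JHEP 07 (2002) 056,
arXiv:hep-th/0204170.

\bibitem{BJ} M.~Ben Ammar and A.~Jabeur,
\emph{$\osp$-cohomology on the space of multidifferential operators}, arXiv:2610.14820.

\bibitem{BR} G.~Benkart and T.~Roby, \emph{Down-up algebras},
J.~Algebra 209 (1998) 305--344, arXiv:math/9803159.

\bibitem{CCGN} R.~Catenacci, C.~A.~Cremonini, P.~A.~Grassi and S.~Noja,
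\emph{Cohomology of Lie superalgebras: forms, integral forms and coset superspaces},
arXiv:2012.05246.

\bibitem{Coulembier} K.~Coulembier, \emph{Homological algebra for $\mathfrak{osp}(1/2n)$},
arXiv:1307.1322.

\bibitem{FL} D.~B.~Fuks and D.~A.~Leites, \emph{Cohomology of Lie superalgebras},
C.~R.~Acad.\ Bulgare Sci.\ 37 (1984) 1595--1596.

\bibitem{GKP} H.~Grosse, C.~Klim\v{c}\'{\i}k and P.~Pre\v{s}najder,
\emph{Field theory on a supersymmetric lattice},
Commun.\ Math.\ Phys.\ 185 (1997) 155--175, arXiv:hep-th/9507074.

\bibitem{GR} H.~Grosse and G.~Reiter, \emph{The fuzzy supersphere},
J.~Geom.\ Phys.\ 28 (1998) 349--383, arXiv:math-ph/9804013.

\bibitem{GR2} H.~Grosse and G.~Reiter,
\emph{Graded differential geometry of graded matrix algebras}, arXiv:math-ph/9905018.

\bibitem{Kostant} B.~Kostant,
\emph{Graded manifolds, graded Lie theory, and prequantization},
Lecture Notes in Math.\ 570, Springer, 1977, 177--306.

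\bibitem{Madore} J.~Madore, \emph{The fuzzy sphere},
Class.\ Quantum Grav.\ 9 (1992) 69--87.

\bibitem{Pinczon} G.~Pinczon,
\emph{The enveloping algebra of the Lie superalgebra $\mathfrak{osp}(1,2)$},
J.~Algebra 132 (1990) 219--242.

\bibitem{RS} V.~Rittenberg and M.~Scheunert,
\emph{A remarkable connection between the representations of the Lie superalgebras
$\mathfrak{osp}(1,2n)$ and the Lie algebras $\mathfrak{o}(2n+1)$},
Commun.\ Math.\ Phys.\ 83 (1982) 1--9.

\bibitem{SZ} M.~Scheunert and R.~B.~Zhang,
\emph{Cohomology of Lie superalgebras and of their generalizations},
J.~Math.\ Phys.\ 39 (1998) 5024--5061, arXiv:q-alg/9701037.

\end{thebibliography}

\end{document}
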